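\documentclass[a4paper,11pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}
\title{Bipartisan graphs with no even pair}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We construct a Berge graph such that neither it nor its complement
contains a prism or has an even pair.  This disproves the conjecture
of Maffray and Thomas that every bipartisan graph is a quasi-parity
graph.  The same graph disproves a conjecture of Burlet, Maffray and
Trotignon on odd pairs of cliques.  More generally, we consider all
classes ${\cal G}$ that are defined by forbidding unbreakable graphs.
We prove that ${\cal G}$ consists of quasi-parity graphs if and only
if ${\cal G}$, or the class of its complements, excludes all odd
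holes, all antiholes of length at least five and all prisms.
\end{abstract}

\noindent{\bf Keywords}: Berge graph, bipartisan graph, prism, even
pair, quasi-parity graph, star cutset

\section{Introduction}

A graph is \emph{perfect} when the chromatic number and the clique
number agree on each of its induced subgraphs.  A \emph{hole} is an
induced cycle of length at least four, and an \emph{antihole} is an
induced subgraph whose complement is a hole.  We call a hole or
antihole \emph{long} if it has at least five vertices.  The graphs
with no odd hole and no odd antihole are the \emph{Berge graphs}, and
by the Strong Perfect Graph Theorem of Chudnovsky, Robertson, Seymour
and Thomas~\cite{CRST} they are exactly the perfect graphs.

Two non-adjacent vertices form an \emph{even pair} if no chordless
path of odd length joins them.  Even pairs serve two purposes.  First,
Fonlupt and Uhry~\cite{FU} showed that identifying the two vertices of
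an even pair in a perfect graph preserves both perfection and the
chromatic number, which suggests a way to color such graphs.
Following Bertschi~\cite{Ber}, a graph is \emph{perfectly contractile}
if each of its induced subgraphs can be reduced to a clique by
repeating this operation.  Second, Meyniel~\cite{Mey} showed that a
minimal imperfect graph has no even pair, which gives a way to prove
perfection.  He called a graph \emph{strict quasi-parity} if each of
its induced subgraphs is a clique or has an even pair, and
\emph{quasi-parity} if, for each induced subgraph $H$ with at least two
vertices, one of $H$ and $\overline{H}$ has an even pair.  Perfectly
contractile graphs are strict quasi-parity graphs, these are
quasi-parity graphs, and quasi-parity graphs are perfect.  The basic
question of the subject is which excluded subgraphs force a Berge
graph to lie in these classes; see the survey~\cite{epsurvey}.

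A \emph{prism} is made of two disjoint triangles $\{a_1,a_2,a_3\}$,
$\{b_1,b_2,b_3\}$ and three disjoint paths $P_1,P_2,P_3$, with $P_i$
from $a_i$ to $b_i$, and has no further edge.  It is \emph{even} or
\emph{odd} when the three paths all have that parity, and \emph{long}
when it has at least seven vertices.  An \emph{Artemis graph} is a
graph that contains no odd hole, no long antihole and no prism.
Maffray and Trotignon proved the following.

\begin{theorem}[\cite{MT}]\label{thm:MT}
Every Artemis graph is perfectly contractile.
\end{theorem}

There have been two main attempts to go beyond this theorem.  The
first is to allow some prisms.  Everett and Reed~\cite{epsurvey}
conjectured that it suffices to exclude the odd ones.  In this
direction, even pairs were found in graphs with no hole of length four
by Maffray~\cite{Maf} and by Chudnovsky, Maffray, Seymour and
Spirkl~\cite{CMSS}, and in graphs with no balanced skew partition by
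Abrishami, Chudnovsky and Tang~\cite{ACT}.

The second attempt is to allow even antiholes, and to accept an even
pair of the complement.  A graph is \emph{bipartisan}~\cite{progress}
if neither it nor its complement contains an odd hole, a long prism,
the line graph of $K_{3,3}\setminus e$, or the \emph{double diamond}
(two copies of $K_4\setminus e$, with each vertex joined to its copy).
Note that each of the last two graphs contains the prism on six
vertices.  The final fifty pages or so of~\cite{CRST} establish the
perfection of bipartisan graphs, and they could be replaced by a proof
of the following statement.

\begin{conjecture}[Maffray and Thomas; see \cite{BMT}]\label{conj:MTh}
All bipartisan graphs are quasi-parity graphs.
\end{conjecture}

Chudnovsky and Seymour~\cite{CS} did shorten that part of the proof by
means of even pairs, but their theorem has additional hypotheses and
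outcomes, and it does not give Conjecture~\ref{conj:MTh}.  The
classical examples of Berge graphs with no even pair in the graph or
its complement, such as the line graphs of $3$-connected bipartite
graphs~\cite{Hou}, contain prisms and are not bipartisan.  In order to
cover these examples too, Burlet, Maffray and Trotignon introduced a
variant of even pairs.  Two cliques $K_1,K_2$ form an \emph{odd pair of
cliques} if every chordless path from $K_1$ to $K_2$ with no interior
vertex in $K_1\cup K_2$ has odd length.  (Paths of length zero count,
so the two cliques are disjoint.)

\begin{conjecture}[\cite{BMT}]\label{conj:BMT}
If $G$ is a Berge graph with at least two vertices, then one of $G$ and
$\overline{G}$ has an even pair or an odd pair of maximal cliques.
\end{conjecture}

We show that both conjectures are false.  A \emph{star cutset} of a
graph $G$ is a set $S$ of vertices, one of which is adjacent to all the
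others, such that $G\setminus S$ has at least two components.  This
notion is due to Chv\'atal~\cite{Chv}.  A graph with at least three
vertices is \emph{unbreakable} if neither it nor its complement has a
star cutset.  Long holes, prisms and their complements are unbreakable
(Lemma~\ref{lem:examples}).

\begin{theorem}\label{thm:example}
For every even $\ell\ge 8$ there is a Berge graph $G_\ell$ such that: \\
(i) Every unbreakable induced subgraph of $G_\ell$ is a hole or an
antihole of length $\ell$.  In particular neither $G_\ell$ nor its
complement contains a prism, and $G_\ell$ is bipartisan. \\
(ii) Neither $G_\ell$ nor its complement has an even pair. \\
(iii) Neither $G_\ell$ nor its complement has an odd pair of maximal
cliques.
\end{theorem}

One may hope to save Conjecture~\ref{conj:MTh} by changing the list of
excluded graphs, for instance by allowing only a few holes and
antiholes.  Our main result settles all such variants at once.  For
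classes defined by unbreakable graphs, Theorem~\ref{thm:MT} cannot be
extended at all, except by taking complements.

\begin{theorem}\label{thm:main}
Let ${\cal F}$ be any set of unbreakable graphs, and let ${\cal G}$ be
the class of graphs that contain no member of ${\cal F}$.  Then: \\
(i) All graphs in ${\cal G}$ are quasi-parity graphs if and only if
either all of them are Artemis graphs or all their complements are
Artemis graphs. \\
(ii) All graphs in ${\cal G}$ are strict quasi-parity graphs if and
only if all of them are perfectly contractile, and if and only if all
of them are Artemis graphs.
\end{theorem}

Item~(ii) is a step in the proof of item~(i).  It shows that no prism
at all can be allowed in Theorem~\ref{thm:MT}, so the conjecture of
Everett and Reed does not hold either.  The closest earlier result that
we know is a local converse to Theorem~\ref{thm:MT} (see~\cite{Tro}): a
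graph is Artemis if and only if, in each of its induced subgraphs,
every neighborhood is a clique or includes an even pair.  It rests on
the observation that the neighborhood of a vertex of degree three in a
prism includes no even pair, and we use that observation in
Lemma~\ref{lem:prism}.

Here is the idea of the construction.  The even pairs that contain a
vertex $x$ can be destroyed by adding a vertex adjacent to everything
except $x$.  The new vertex is placed in an antihole, so that it lies
in no even pair itself.  The antihole has even pairs in the complement,
and these are destroyed by attaching holes to it.  The vertices of the
holes now need the same treatment as $x$.  We close this process up by
taking many copies of an antihole with holes attached, each copy
serving all the others.  The point is that this can be done without
creating any new unbreakable subgraph.

It remains to fix some terminology.  Graphs are finite and simple, and
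a graph \emph{contains} $F$ if it has an induced subgraph isomorphic to
$F$.  The set of neighbors of $x$ is denoted by $N(x)$.  A set $X$ is
\emph{complete} to a disjoint set $Y$ if all edges between them are
present, and \emph{anticomplete} to $Y$ if none is.  A graph or set of
vertices is \emph{anticonnected} if it is connected in the complement.
A vertex $y$ \emph{dominates} a vertex $x\neq y$ if $y$ is adjacent to
every vertex of $N(x)\setminus\{y\}$.

\section{Unbreakable graphs}

We collect here the few standard facts that we need, with their short
proofs; see also~\cite{Chv,Hay}.  Clearly the complement of an
unbreakable graph is unbreakable.

\begin{lemma}\label{lem:unb}
Let $F$ be an unbreakable graph.  Then: \\
(i) $F$ and $\overline{F}$ are $2$-connected. \\
(ii) For every vertex $x$, the set $N(x)$ is non-empty and
anticonnected. \\
(iii) No vertex of $F$ dominates another.
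\end{lemma}
\noindent{\it Proof.} (i) A graph with at least three vertices that is
not $2$-connected has a vertex whose removal leaves at least two
components, and this vertex forms a star cutset.

(ii) The set $N(x)$ is non-empty by~(i).  It is what remains of
$\overline{F}$ when we remove $x$ and its neighbors in $\overline{F}$,
so it is connected in $\overline{F}$.

(iii) Suppose that $y$ dominates $x$.  The removal of $\{y\}\cup N(x)$
isolates $x$.  This set is not a star cutset, so $x$ is the only
remaining vertex.  Then $y$ has degree at most $1$ in $\overline{F}$,
which contradicts~(i).  \hfill $\Box$

\begin{lemma}\label{lem:examples}
Long holes, prisms and their complements are unbreakable.
\end{lemma}
\noindent{\it Proof.} Let $F$ be a long hole or a prism, let $x$ be a
vertex of $F$, and let $R=V(F)\setminus(N(x)\cup\{x\})$.  In each case
$R$ is non-empty and connected, and every vertex of $N(x)$ has a
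neighbor in $R$.  So no star cutset of $F$ is centered at $x$.  The
same conclusion holds in $\overline{F}$ provided that $N(x)$ is
anticonnected and no vertex of $R$ is complete to $N(x)$.  If $x$ has
degree $2$, its neighbors are non-adjacent and have no other common
neighbor.  Otherwise $F$ is a prism and, say, $x=a_1$.  Then the
neighbor of $x$ on $P_1$ is anticomplete to $\{a_2,a_3\}$, and $x$ is
the only common neighbor of $a_2$ and $a_3$.  So the two conditions
hold in both cases.  \hfill $\Box$

\medskip

Let us say that an edge $xy$ is \emph{central} if there is a chordless
path $r$-$x$-$y$-$s$.  In that case $x$-$s$-$r$-$y$ is a chordless path
of the complement.  Hence:
\begin{equation}\label{eq:central}
\mbox{If every edge of $G$ is central, then $\overline{G}$ has no even
pair.}
\end{equation}
Every edge of a long hole is central, so long antiholes have no even
pair.  Odd holes have no even pair either, since any two non-adjacent
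vertices are joined by paths of both parities.

\section{Assemblies}

A \emph{piece} is a graph $Z$ together with a partition of its
vertex-set into two sets $T$ and $I$, where $|I|\ge 2$, and a
distinguished vertex $v\in T$.  The vertices of $T$ are the
\emph{terminals}, those of $I$ are the \emph{inner vertices}, and $v$
is the \emph{key}.  We denote by $Z^+$ (resp.~$Z^-$) the graph obtained
from $Z$ by adding a vertex $t$ with neighborhood $T$
(resp.~$T\setminus\{v\}$).

Let $I=\{x_1,\ldots,x_{k-1}\}$, so $k\ge 3$.  Take $k$ disjoint copies
$Z_0,\ldots,Z_{k-1}$ of $Z$, with subscripts modulo $k$, and let $T_i$,
$I_i$, $v_i$ be the copies of $T$, $I$, $v$ in $Z_i$.  The
\emph{assembly} $G(Z)$ is the graph formed by these copies, with the
following adjacencies for all distinct $i,j$:
\begin{itemize}
\item
$T_i$ is complete to $T_j$, and $I_i$ is anticomplete to $I_j$.
\item
All edges between $T_i$ and $I_j$ are present, except for the edge
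between $v_i$ and the copy of $x_{j-i}$ in $Z_j$.  We say that $v_i$
\emph{misses} that vertex.
\end{itemize}
Thus a terminal that is not a key is complete to every other copy, and
a key misses exactly one vertex in every other copy.  Every inner
vertex is missed by exactly one key, which lies in another copy.  Since
$|I|\ge 2$, we also have:
\begin{equation}\label{eq:t}
\mbox{For $i\neq j$, some vertex of $I_j$ is complete to $T_i$.}
\end{equation}
Such a vertex induces a copy of $Z^+$ together with $Z_i$.

\subsection{Locating the unbreakable subgraphs}

\begin{lemma}\label{lem:local}
Every unbreakable induced subgraph of $G(Z)$ is isomorphic to an
induced subgraph of $Z^+$ or of $Z^-$.
\end{lemma}
\noindent{\it Proof.} Let $F$ be an unbreakable induced subgraph of
$G(Z)$.  Put $T'_i=T_i\cap V(F)$ and $I'_i=I_i\cap V(F)$.  In this
proof all neighborhoods are taken in $F$.  We claim that:
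\begin{equation}\label{eq:edge}
\mbox{If $I'_j$ is not a stable set, then $T'_i=\emptyset$ for all
$i\neq j$.}
\end{equation}
Suppose that $T'_i\neq\emptyset$ for some $i\neq j$, and let $m$ be the
vertex of $I_j$ missed by $v_i$.  If $m$ is in $F$ and has a neighbor
in $I'_j$, let $x=m$.  Otherwise let $x$ be any vertex of $I'_j$ with a
neighbor in $I'_j$.  In both cases $m\notin N(x)$.  Every neighbor of
$x$ is a terminal or lies in $I_j$, so the set $N(x)\setminus T_i$ is
complete to $T_i$; and this set is non-empty.  Since $N(x)$ is
anticonnected by Lemma~\ref{lem:unb}(ii), it follows that $x$ has no
neighbor in $T'_i$.  But then every vertex of $T'_i$ dominates $x$,
contrary to Lemma~\ref{lem:unb}(iii).  This proves~(\ref{eq:edge}).

Next we claim that, for some $j$:
\begin{equation}\label{eq:onecopy}
\mbox{All terminals of $F$ are in $T_j$, and $V(F)\setminus V(Z_j)$ is
a stable set.}
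\end{equation}
First suppose that some $I'_j$ is not stable.  By~(\ref{eq:edge}), all
terminals of $F$ are in $T_j$.  If a second set $I'_h$ is not stable,
then by~(\ref{eq:edge}) $F$ has no terminal at all, and so $F$ is
disconnected, a contradiction.  So (\ref{eq:onecopy}) holds in this
case.  Now suppose that the inner vertices of $F$ form a stable set.
We only need to show that all terminals of $F$ lie in one copy.  If $F$
has no inner vertex, this holds because $F$ is anticonnected.
Otherwise let $x$ be an inner vertex of $F$.  The set $N(x)$ consists
of terminals and is anticonnected, so it is included in some $T_j$.  A
terminal of $F$ outside $T_j$ would dominate $x$, so there is none.
This proves~(\ref{eq:onecopy}).

By~(\ref{eq:onecopy}), each vertex of $V(F)\setminus V(Z_j)$ is an
inner vertex whose neighborhood is $T'_j$ or $T'_j\setminus\{v_j\}$.
If there were two such vertices, one would dominate the other.  So
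there is at most one, and it plays the role of $t$ in $Z^+$ or $Z^-$.
\hfill $\Box$

\subsection{Destroying the even pairs}

Let us say that a piece is \emph{good} if it satisfies the following
three conditions:
\begin{itemize}
\item[(a)]
The key $v$, and every inner vertex, has a non-neighbor in
$T\setminus\{v\}$.
\item[(b)]
No even pair of $Z^+$ is included in $T$.
\item[(c)]
No inner vertex is dominated in $Z$ by one of its non-neighbors.
\end{itemize}

\begin{lemma}\label{lem:good}
If $Z$ is a good piece, then $G(Z)$ has no even pair.
\end{lemma}
\noindent{\it Proof.} Let $x,y$ be non-adjacent vertices of $G(Z)$.  We
find an odd chordless path between them.

First suppose that $x$ and $y$ lie in the same copy $Z_j$.  If both are
terminals, then by~(b) they are joined by an odd chordless path of
$Z^+$, and by~(\ref{eq:t}) this path is present in $G(Z)$.  So we may
assume that $x\in I_j$.  By~(c), some vertex $q$ of $Z_j$ is adjacent
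to $x$ and not to $y$.  Let $v_i$ be the key that misses $x$.  It is
adjacent to all other vertices of $Z_j$, so $x$-$q$-$v_i$-$y$ is a
chordless path.

Now suppose that $x$ and $y$ lie in different copies.  One of them is
an inner vertex, say $x\in I_j$, and $y$ is in $Z_i$ with $i\neq j$.
If $y$ is a terminal, then $y=v_i$.  By~(a), $v_i$ has a non-neighbor
$u\in T_i\setminus\{v_i\}$.  Since $k\ge 3$ there is a third copy
$Z_h$, and by~(\ref{eq:t}) some vertex $z\in I_h$ is complete to $T_i$.
Then $x$-$u$-$z$-$y$ is a chordless path.  Finally, if $y\in I_i$, then
by~(a) we may choose $u\in T_i\setminus\{v_i\}$ not adjacent to $y$ and
$w\in T_j\setminus\{v_j\}$ not adjacent to $x$.  Then $x$-$u$-$w$-$y$
is a chordless path.  \hfill $\Box$

\subsection{Assembling prisms}

\begin{lemma}\label{lem:prism}
Let $K$ be a prism that contains no odd hole.  There is a graph $G$
that is not a clique, has no even pair, and whose unbreakable induced
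subgraphs are all contained in $K$.
\end{lemma}
\noindent{\it Proof.} We use the notation of the definition of a prism,
and let $p_i$ be the length of $P_i$.  The paths $P_1$ and $P_2$ form a
hole of length $p_1+p_2+2$, so $p_1$ and $p_2$ have the same parity.
Let $v$ be the neighbor of $a_3$ on $P_3$.  Let $Z=K\setminus a_3$,
with $T=\{a_1,a_2,v\}$ and with key $v$.  The vertices $b_1,b_2$ are
inner vertices, so $Z$ is a piece, and $Z^+$ is isomorphic to $K$.

We check that $Z$ is good.  Condition~(a) holds because $a_3$ is the
only common neighbor of $a_1$ and $a_2$ in $K$.  For~(b), the only
non-adjacent pairs in $T$ are $\{a_1,v\}$ and $\{a_2,v\}$, and by
symmetry it suffices to consider the first.  The chordless paths
\[
\mbox{$a_1$-$P_1$-$b_1$-$b_3$-$P_3$-$v$ \quad and \quad
$a_1$-$a_2$-$P_2$-$b_2$-$b_3$-$P_3$-$v$}
\]
have lengths $p_1+p_3$ and $p_2+p_3+1$, and one of these numbers is
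odd.  For~(c), an inner vertex has the same neighbors in $Z$ as in $K$,
and no vertex of $K$ is dominated, by Lemmas~\ref{lem:unb}
and~\ref{lem:examples}.

By Lemma~\ref{lem:good}, the graph $G=G(Z)$ has no even pair, and
clearly it is not a clique.  By Lemma~\ref{lem:local}, each of its
unbreakable induced subgraphs is contained in $K$ or in $Z^-$.  In
$Z^-$ the neighborhood of $t$ is the clique $\{a_1,a_2\}$, so by
Lemma~\ref{lem:unb} no unbreakable induced subgraph of $Z^-$ includes
$t$.  Such a subgraph therefore lies in $Z$, and so in $K$.
\hfill $\Box$

\subsection{Assembling holes}

Let $A$ be an anticonnected graph with at least two vertices and no
even pair, and let $\ell\ge 5$.  The graph $A$ has two non-adjacent
vertices and an odd chordless path between them, so it has at least
four vertices.  Choose a vertex $v$ such that $A\setminus v$ is
anticonnected (a leaf of a spanning tree of $\overline{A}$).  For each
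vertex $w$ of $A$, add $\ell-1$ new vertices that form with $w$ a hole
$H_w$ of length $\ell$, and add no other edge.  We call $w$ the
\emph{root} of $H_w$.  Let $Z$ be the resulting piece, with $T=V(A)$
and with key $v$, and let $G(A,\ell)=G(Z)$.  Since $A$ and
$A\setminus v$ are both anticonnected, we have:
\begin{equation}\label{eq:nonnbr}
\mbox{Every terminal $w$ has a non-neighbor in $T\setminus\{v,w\}$.}
\end{equation}

\begin{lemma}\label{lem:holes}
Neither $G(A,\ell)$ nor its complement has an even pair.  Every
unbreakable induced subgraph of $G(A,\ell)$ is a hole of length $\ell$
or is contained in $A$.
\end{lemma}
\noindent{\it Proof.} We first check that $Z$ is good.  Condition~(a)
holds for $v$ by~(\ref{eq:nonnbr}), and for the inner vertices because
each has at most one neighbor in $T$.  Condition~(b) holds because $A$
has no even pair.  For~(c), let $x$ be an inner vertex of $H_w$.  No
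other vertex of $H_w$ is adjacent to both neighbors of $x$, since
$\ell\ge 5$, and a vertex of $Z$ outside $H_w$ has at most one neighbor
in $H_w$.  So $Z$ is good, and $G(A,\ell)$ has no even pair by
Lemma~\ref{lem:good}.

By~(\ref{eq:central}), the same will follow for the complement if we
show that:
\begin{equation}\label{eq:allcentral}
\mbox{Every edge of $G(A,\ell)$ is central.}
\end{equation}
For each terminal $w$ of $G(A,\ell)$, let $r(w)$ be a neighbor of $w$
on the hole with root $w$.  There are four kinds of edges.
\begin{itemize}
\item
An edge of a hole $H_w$ is central, since that hole is long.
\item
An edge $ww'$ between two terminals of the same copy is the middle edge
of the chordless path $r(w)$-$w$-$w'$-$r(w')$.
\item
Let $w\in T_i$ and $w'\in T_j$, with $i\neq j$.  The vertex $w'$ has at
least two non-neighbors in $I_j$, and $w$ has at most one.  So some
$y\in I_j$ is adjacent to $w$ and not to $w'$.  Likewise some
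$y'\in I_i$ is adjacent to $w'$ and not to $w$.  Then
$y$-$w$-$w'$-$y'$ is a chordless path.
\item
Let $w\in T_i$ be adjacent to $y\in I_j$, with $i\neq j$.
By~(\ref{eq:nonnbr}), $w$ has a non-neighbor
$q\in T_i\setminus\{v_i,w\}$.  Then $r(w)$-$w$-$y$-$q$ is a chordless
path.
\end{itemize}
This proves~(\ref{eq:allcentral}).

Now let $F$ be an unbreakable induced subgraph of $G(A,\ell)$.  By
Lemma~\ref{lem:local} we may view $F$ as an induced subgraph of $Z^+$
or $Z^-$.  In these graphs each terminal $w$ separates $H_w\setminus w$
from all other vertices.  Since $F$ is $2$-connected, either $F$ is one
of the holes $H_w$, or $V(F)\subseteq T\cup\{t\}$.  In the second case
$t$ is not in $F$, for it has at most one non-neighbor in $T$ and
$\overline{F}$ is $2$-connected.  So $F$ is contained in $A$.
\hfill $\Box$

\section{The main results}

\subsection{The counterexample}

\noindent{\it Proof of Theorem~\ref{thm:example}.} Let $A$ be the
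antihole of length $\ell$.  It is anticonnected and has no even pair,
so we may put $G_\ell=G(A,\ell)$.  This graph consists of
$k=\ell^2-\ell+1$ copies of a piece with $\ell^2$ vertices; thus $G_8$
has $3648$ vertices.

Item~(ii) is given by Lemma~\ref{lem:holes}.  No proper induced
subgraph of a hole is $2$-connected, so the only unbreakable induced
subgraph of $A$ is $A$ itself.  Hence Lemma~\ref{lem:holes} gives the
first sentence of~(i).  A hole of length $\ell$ has no triangle, and an
antihole of length $\ell$ has degree at least $5$.  So neither of them
is a prism or the complement of a prism.  Since $\ell$ is even,
Lemma~\ref{lem:examples} shows that $G_\ell$ and its complement contain
no prism and no odd hole.  So $G_\ell$ is Berge and bipartisan, and (i)
holds.

We now prove (iii).  Let $K_1,K_2$ be disjoint maximal cliques of
$G_\ell$.  We show that some chordless path of length $2$ joins them
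through a vertex outside $K_1\cup K_2$.  A clique meets at most one of
the sets $I_j$, so there are distinct $i,h$ such that $K_1\cup K_2$ is
disjoint from $I_i\cup I_h$.  The clique $K_2$ has a vertex
$y\in T_i\setminus\{v_i\}$, for otherwise we could add to it a neighbor
of $v_i$ in $T_i$.  By the maximality of $K_1$, the vertex $y$ has a
non-neighbor $x\in K_1$.  Since $y$ is complete to the other copies and
$K_1\cap I_i=\emptyset$, we have $x\in T_i$.  By~(\ref{eq:t}), some
$z\in I_h$ is complete to $T_i$, and $x$-$z$-$y$ is the desired path.
So $G_\ell$ has no odd pair of maximal cliques.

To deal with the complement, let $S_1,S_2$ be disjoint maximal stable
sets of $G_\ell$.  It suffices to find adjacent vertices $x\in S_1$ and
$y\in S_2$ that have a common non-neighbor outside $S_1\cup S_2$.

First suppose that there are adjacent inner vertices $x\in S_1$ and
$y\in S_2$.  They lie on the same hole $H_w$, with $w\in T_j$ say.  The
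set $T_j\setminus\{w\}$ is anticomplete to $\{x,y\}$ and includes a
triangle.  One vertex of this triangle is outside $S_1\cup S_2$, as
desired.

So we may assume that the inner vertices in $S_1\cup S_2$ form a stable
set.  The set $S_2$ has an inner vertex $y$.  Indeed, otherwise
$S_2\subseteq T_j$ for some $j$, and we could add to $S_2$ a vertex of
$I_j$ that has no neighbor in $T_j$.  By the maximality of $S_1$, the
vertex $y$ has a neighbor $x\in S_1$, and $x$ must be a terminal, say
$x\in T_i$.  Choose $w\in T_i$ such that $H_w$ includes neither $x$ nor
$y$.  The path $H_w\setminus w$ is anticomplete to $\{x,y\}$.  It has
an edge between two inner vertices, and one of these is outside
$S_1\cup S_2$.  This completes the proof.  \hfill $\Box$

\subsection{The classification}

\noindent{\it Proof of Theorem~\ref{thm:main}.} The class ${\cal G}$ is
closed under taking induced subgraphs.  Since the members of ${\cal F}$
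are unbreakable, a graph belongs to ${\cal G}$ as soon as all its
unbreakable induced subgraphs do.  We claim that:
\begin{equation}\label{eq:A}
\begin{minipage}{0.85\textwidth}
If some graph in ${\cal G}$ is not Artemis, then ${\cal G}$ has an
anticonnected member with at least two vertices and no even pair.
\end{minipage}
\end{equation}
By the hypothesis, some member of ${\cal G}$ is an odd hole, a long
antihole, or a prism $K$ with no odd hole.  In the first two cases we
are done.  In the third case, Lemma~\ref{lem:prism} gives a graph $G$
that is not a clique and has no even pair, and $G\in{\cal G}$ because
its unbreakable induced subgraphs are contained in $K$.  Let $A$ be the
subgraph of $G$ induced by a component of $\overline{G}$ with at least
two vertices.  Two non-adjacent vertices of $A$ are joined in $G$ by an
odd chordless path.  This path has length at least $3$, so it is
anticonnected, and so it lies in $A$.  Hence $A$ has no even pair, and
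(\ref{eq:A}) is proved.

Artemis graphs are perfectly contractile by Theorem~\ref{thm:MT}, and
perfectly contractile graphs are strict quasi-parity graphs.  Together
with~(\ref{eq:A}), this proves~(ii).

The `if' part of~(i) also follows from Theorem~\ref{thm:MT}, since the
class of quasi-parity graphs is closed under complementation.  For the
converse, let $\overline{\cal G}$ be the class of complements of
members of ${\cal G}$; it too is defined by forbidding unbreakable
graphs.  Suppose that each of ${\cal G}$ and $\overline{\cal G}$ has a
member that is not Artemis.  Then some member of ${\cal G}$ is an odd
hole, a long antihole or a prism.  The prism on six vertices is a long
antihole, and every other prism contains a long hole.  So a long hole
belongs to ${\cal G}$ or to $\overline{\cal G}$.  By symmetry we may
assume that a hole of length $\ell\ge 5$ belongs to ${\cal G}$.  Let
$A\in{\cal G}$ be the graph given by~(\ref{eq:A}).  By
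Lemma~\ref{lem:holes}, the graph $G(A,\ell)$ belongs to ${\cal G}$, and
neither it nor its complement has an even pair.  So it is not a
quasi-parity graph.  This completes the proof of
Theorem~\ref{thm:main}.  \hfill $\Box$

\subsection{Further remarks}

Theorem~\ref{thm:main} concerns unbreakable excluded graphs.
Conjecture~\ref{conj:MTh} cannot be repaired by a finite list of
exceptions either.

\begin{corollary}
There are infinitely many bipartisan graphs that are not quasi-parity
graphs and are minimal with this property.
\end{corollary}
\noindent{\it Proof.} By Theorem~\ref{thm:example}(i) and
Lemma~\ref{lem:examples}, every induced subgraph of $G_\ell$ with fewer
than $\ell$ vertices is Artemis, and so it is a quasi-parity graph.
Hence $G_\ell$ contains a graph of the required kind with at least
$\ell$ vertices, for every even $\ell\ge 8$.  \hfill $\Box$

\medskip

Moreover, the absence of even pairs in a Berge graph and in its
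complement puts no restriction on its induced subgraphs.

\begin{corollary}
Every graph $H$ is contained in a graph $G$ such that neither $G$ nor
$\overline{G}$ has an even pair, and every unbreakable induced subgraph
of $G$ is contained in $H$ or is a hole or antihole of length $8$.  In
particular, if $H$ is Berge then so is $G$.
\end{corollary}
\noindent{\it Proof.} Add to $\overline{H}$ a vertex $u$ adjacent to
all its vertices, and then attach a hole of length $8$ at every vertex,
as in the definition of $G(A,\ell)$.  The resulting graph $B$ is
connected, and its edges are central, as in the first two cases
of~(\ref{eq:allcentral}).  By Lemma~\ref{lem:unb}(i), an unbreakable
induced subgraph of $B$ is either one of the attached holes or an
induced subgraph of $\overline{H}$.  So $A=\overline{B}$ is
anticonnected, contains $H$, and has no even pair
by~(\ref{eq:central}); and each of its unbreakable induced subgraphs is
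an antihole of length $8$ or is contained in $H$.  By
Lemma~\ref{lem:holes} we may take $G=G(A,8)$.  \hfill $\Box$

\medskip

The graphs $G_\ell$ are not unbreakable, so one weakening of
Conjecture~\ref{conj:MTh} is left open by our results: if $G$ is
bipartisan and unbreakable, must $G$ or $\overline{G}$ have an even
pair?  Since a minimal imperfect graph is unbreakable~\cite{Chv}, a
positive answer would still imply that bipartisan graphs are perfect.

\end{document}
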